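# A short proof of the Tsang–Xiao count of binary quartic forms with small Galois group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tsang and Xiao counted the $\mathrm{GL}_2(\mathbb Z)$-classes of integral binary quartic forms fixed by the involution attached to a binary quadratic form $f$. We give a short proof of their whole theorem, using the two linear factors of $f$ as coordinates. For reducible $f$ the proof also gives a second main term and a power-saving error term.

## 1. Introduction

### The theorem

Fix a primitive integral form $f=\alpha x^2+\beta xy+\gamma y^2$ with $\alpha>0$ and discriminant $d\ne0$. Put

$$D=|d|,\qquad M=\begin{pmatrix}\beta&2\gamma\\-2\alpha&-\beta\end{pmatrix},\qquad s_f=\begin{cases}8&D\text{ odd},\\1&D\text{ even}.\end{cases}$$

We write $F\circ T$ for linear substitution, $\sim$ for $\mathrm{GL}_2(\mathbb Z)$-equivalence, and $\Delta$ for the discriminant. Let $V_{\mathbb R}$ be the space of real binary quartic forms with $F\circ M=d^2F$, and let $V_{\mathbb Z}$ be the lattice of integral forms in it.

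Let $I,J$ be the usual invariants of $F$, and let $F_4=(F_{xy}^2-F_{xx}F_{yy})/3$ be its Hessian. If $F\in V_{\mathbb R}$ and $\Delta(F)\neq0$, exactly one root $\omega$ of $z^3-3Iz+J$ makes $F_4+4\omega F$ a multiple of $f^2$, as we check in §2. With $\omega',\omega''$ the other two roots, the height of Tsang and Xiao is

$$H_f(F)=\max(L^2,|K|),\qquad L=\omega,\quad K=-\omega'\omega''.$$

Let $N_f^{G}(X)$ be the number of $\mathrm{GL}_2(\mathbb Z)$-classes containing an irreducible $F\in V_{\mathbb Z}$ with Galois group $G$ and $H_f(F)\le X$. Throughout, $X$ is large, $\epsilon>0$ is arbitrary, and implied constants depend only on $f$ and $\epsilon$.

**Theorem.**

**(a)** *If $f$ is positive definite, then*
$$N_f^{D_4}(X)=\frac1{s_fr_f}\,\frac{13\pi}{27D^{3/2}}\,X^{3/2}+O(X^{1+\epsilon}).$$
*Here $r_f=6$ if $f\sim x^2+xy+y^2$. Otherwise $r_f=2$ if $f\sim ax^2+cy^2$ or $f\sim ax^2+bxy+ay^2$, and $r_f=1$ if not.*

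**(b)** *If $f=\alpha x^2+\beta xy$ with $0<\alpha\le\beta$, then there is a constant $c_f$ such that*
$$N_f^{D_4}(X)=\frac1{s_fr_f}\,\frac{8}{9\beta^{3}}\,X^{3/2}(\log X+c_f)+O(X^{1+\epsilon}).$$
*Here $r_f=2$ if $\beta$ divides $\alpha^2+1$ or $\alpha^2-1$, and $r_f=1$ otherwise.*

**(c)** *If $f$ is indefinite and irreducible, and $e^t>1$ is the fundamental unit of the quadratic order of discriminant $D$, then*
$$N_f^{D_4}(X)=\frac1{s_fr_f}\,\frac{32t}{9D^{3/2}}\,X^{3/2}+O(X^{1+\epsilon}).$$
*Here $r_f=2$ if $f\sim ax^2+bxy+cy^2$ with $a\mid b$ or $c=-a$, and $r_f=1$ otherwise.*

**(d)** *In all three cases $N_f^{V_4}(X)=O(X^{1+\epsilon})$, and*
$$N_f^{C_4}(X)=\begin{cases}O(X^{1/2+\epsilon})&\text{if $-d$ is not a square},\\O(X)&\text{if $-d$ is a square}.\end{cases}$$

### Previous work

This is the main theorem of Tsang and Xiao [TX, Theorem 1.2], except that in (b) they obtain only the leading term, with error $O(X^{3/2})$.

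The arXiv text of [TX] has $\beta^{3/2}$ in (b). This is a misprint for $D^{3/2}=\beta^3$: their proof divides by the lattice determinant $s_f\beta^3/8$, and their Corollary 1.3 uses the constant stated above.

I know of no proof other than the one in [TX], which takes up most of a 43-page paper. Several ideas used here come from earlier work.

- The basis $g^2,gh,h^2$ in Lemma 1 is from [TX2, §2], where it is obtained by comparing lattice determinants. We prove it directly and deduce the determinant from it. A similar parametrization is used in [ACDHK, §5] to count quartics by coefficient size.
- The square conditions for $V_4$ and $C_4$ are classical; see [KW] and [TX, §3.3].
- As in [TX], we count orbits of the orthogonal group of $f$. Bhargava and Shnidman [BSn] did this for cubic forms.

### What is new

In the coordinates given by the linear factors of $f$, every form in the family is an even quartic, whether $f$ is definite or indefinite. This allows the following replacements.

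| In [TX] | Here |
|---|---|
| Xiao's classification of real automorphisms of quartics (§2.1) | The centralizer of $D_4$ in $S_4$ has order 2 |
| A $p$-adic case analysis for the lattice determinant (§3.2) | One Jacobian identity |
| Three parametrizations, with seven charts in all (§4, §§5.1–5.2) | One linear change of variables |
| A classification and a separate count of reducible forms (§3.4, §6.2) | $D_4$ has three maximal subgroups |
| Heath-Brown's uniform bound for conics (§6.1) | The divisor bound |

The sharper form of (b) is also new. No result of [TX] or [TX2] is used.

### Tools

Besides textbook algebra, we use two standard estimates.

**(L) Lattice points** (Davenport [D]; see [BS, Proposition 2.6]). Fix a lattice $\Lambda\subset\mathbb R^k$ and let $Y\ge1$. Suppose $R\subset\mathbb R^k$ has diameter $O(Y)$ and is defined by $O(1)$ polynomial inequalities of degree $O(1)$. Then every translate of $\Lambda$ has $\operatorname{vol}(R)/\operatorname{covol}(\Lambda)+O(Y^{k-1})$ points in $R$.

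**(R) Representations.** Fix an integer $q\neq0$. Uniformly for integers $n\ne0$ and for $Y\ge2$, the equation $u^2-qv^2=n$ has $O_{q,\epsilon}(Y^\epsilon)$ integer solutions with $|u|,|v|\le Y$.

To prove (R), we may assume $|n|\ll Y^2$, so that the number of divisors satisfies $\tau(|n|)\ll Y^\epsilon$. If $q$ is a square, then $u+v\sqrt q$ divides $n$ and determines the solution. Otherwise $u+v\sqrt q$ generates one of the at most $\tau(|n|)$ integral ideals of norm $|n|$ in $\mathbb Q(\sqrt q)$. Since $Y^{-1}\ll|u\pm v\sqrt q|\ll Y$, two solutions giving the same ideal differ by a unit whose conjugates are $O(Y^2)$. There are $O(\log Y)$ such units.

## 2. Coordinates

Let $\theta_\pm=(-\beta\pm\sqrt d)/(2\alpha)$, choose $\mu\in\mathbb C$ with $\mu^2=\alpha/\sqrt d$, and put

$$\xi=\mu(x-\theta_+y),\qquad \eta=\mu(x-\theta_-y).$$

This change of variables has determinant $1$, and

$$f=\sqrt d\,\xi\eta,\qquad \xi\circ M=\sqrt d\,\xi,\qquad \eta\circ M=-\sqrt d\,\eta .$$

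So $F\circ M=d^2F$ holds exactly when

$$F=A\xi^4+B\xi^2\eta^2+C\eta^4. \tag{1}$$

Since $\mu^4=\alpha^2/d$ is rational, the forms $\xi^4+\eta^4$, $\sqrt d\,(\xi^4-\eta^4)$ and $\xi^2\eta^2$ have rational coefficients. Hence $V_{\mathbb R}$ is given by $A,B,C\in\mathbb R$ if $d>0$, and by $B\in\mathbb R$, $C=\bar A$ if $d<0$. For the same reason, there is a fixed integer $N\ge1$ such that

$$u=N(A+C),\qquad v=N(A-C)/\sqrt d,\qquad w=NB \tag{2}$$

are integers for all $F\in V_{\mathbb Z}$.

Invariants and covariants can be computed in the variables $\xi,\eta$. The standard formulas give $I=12AC+B^2$ and $J=72ABC-2B^3$, and

$$\begin{aligned}
\Delta(F)&=16AC(B^2-4AC)^2,\\
z^3-3Iz+J&=(z-2B)(z^2+2Bz+B^2-36AC),\\
F_4+8BF&=12(B^2-4AC)\,\xi^2\eta^2 .
\end{aligned}\tag{3}$$

If $\Delta(F)\ne0$, then $A\neq0$, so $F_4+4\omega F$ is a multiple of $f^2$ precisely for $\omega=2B$. Therefore

$$H_f(F)=\max\bigl(4B^2,\ |36AC-B^2|\bigr). \tag{4}$$

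Give $V_{\mathbb R}$ the measure $|\mathrm dA\wedge \mathrm dB\wedge \mathrm dC|$. For $d<0$ this is twice Lebesgue measure in $(\operatorname{Re}A,\operatorname{Im}A,B)$.

**Lemma 1.** *There are integral quadratic forms $g,h$ spanning $\mathbb C\xi^2+\mathbb C\eta^2$ such that $g^2,gh,h^2$ is a basis of $V_{\mathbb Z}$. The covolume of $V_{\mathbb Z}$ is*
$$\nu=s_fD^{3/2}/8.$$
*If $F=\phi(g,h)$ with $\phi$ a binary quadratic form, then $\Delta(\phi)=\kappa^2(B^2-4AC)/d$, where $\kappa=\gcd(2,\beta)$.*

*Proof.* The plane $\mathbb C\xi^2+\mathbb C\eta^2$ is the $d$-eigenspace of $M$ on quadratic forms, so it is defined over $\mathbb Q$. Its integral forms are therefore a rank-two direct summand of $\mathbb Z^3$. Choose a basis $g=g_0x^2+g_1xy+g_2y^2$, $h=h_0x^2+h_1xy+h_2y^2$. The minors $m_{ij}=g_ih_j-g_jh_i$ have greatest common divisor $1$, so $g,h$ are linearly independent modulo every prime $p$.

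Suppose $\psi(g,h)=0$ for a nonzero quadratic form $\psi$ over $\mathbb F_p$. Factoring $\psi$ over $\overline{\mathbb F}_p$ gives a linear relation between $g$ and $h$, which is impossible. So $g^2,gh,h^2$ are independent modulo every prime. They span the space (1), and hence form a basis of $V_{\mathbb Z}$.

Let $\delta$ be the determinant of $g,h$ with respect to $\xi^2,\eta^2$. Computing the Jacobian $g_xh_y-g_yh_x$ in both coordinate systems gives

$$2m_{01}x^2+4m_{02}xy+2m_{12}y^2=4\delta\,\xi\eta=4\delta f/\sqrt d .$$

Thus $(m_{01},m_{02},m_{12})=(\delta/\sqrt d)(2\alpha,\beta,2\gamma)$. Since $\gcd(2\alpha,\beta,2\gamma)=\kappa$, we get $\delta=\pm\sqrt d/\kappa$.

The map $\phi\mapsto(A,B,C)$ is the action on binary quadratic forms of a substitution of determinant $\delta$. It therefore has determinant $\delta^3$ and multiplies discriminants by $\delta^2$. As $\kappa^3=8/s_f$, both formulas follow. ∎

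## 3. Galois groups and equivalence

Let $F=\phi(g,h)\in V_{\mathbb Z}$ have $\Delta(F)\neq0$. We allow $F$ to be reducible. Let $G\subset S_4$ be its Galois group, acting on its four zeros in $\mathbb P^1$.

The matrix $M$ negates $\xi/\eta$, and $AC\ne0$. So, with suitable labels, $M$ permutes the zeros as $\sigma=(12)(34)$. As $M$ is rational, $G$ lies in the centralizer $\mathcal D\cong D_4$ of $\sigma$. Call $F$ *dihedral* if $G=\mathcal D$. This is the same as saying that $F$ is irreducible with group $D_4$.

**Lemma 2.** *If $F$ is not dihedral, then one of $\Delta(F)$, $\Delta(\phi)$, $\Delta(F)\Delta(\phi)$ is a square. If $F$ is irreducible with group $C_4$, then the last one is a square.*

*Proof.* Galois automorphisms act on $\sqrt{\Delta(F)}$ by the sign character. The two linear factors of $\phi$ give two quadratic factors of $F$. These are combinations of $\xi^2$ and $\eta^2$, so their zero sets are $\{1,2\}$ and $\{3,4\}$. Hence Galois automorphisms act on $\sqrt{\Delta(\phi)}$ by the character $\chi$ of $\mathcal D$ that records whether these pairs are interchanged.

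The kernels of $\operatorname{sgn}$, $\chi$ and $\operatorname{sgn}\cdot\chi$ are

$$\mathcal D\cap A_4,\qquad \langle(12),(34)\rangle,\qquad\langle(1324)\rangle .$$

These are all the maximal subgroups of $\mathcal D$, and only the last is cyclic. ∎

Let $O_f=\{T\in \mathrm{GL}_2(\mathbb Z):f\circ T=\pm f\}$. Since $f$ is primitive, these are the elements of $\mathrm{GL}_2(\mathbb Z)$ that permute the two zeros of $f$. They are of two kinds.

- A *diagonal* element sends $(\xi,\eta)$ to $(\lambda\xi,\pm\lambda^{-1}\eta)$, and so sends $(A,B,C)$ to $(\lambda^4A,B,\lambda^{-4}C)$.
- A *swap* sends $(\xi,\eta)$ to $(\lambda\eta,\pm\lambda^{-1}\xi)$, and so sends $(A,B,C)$ to $(\lambda^{-4}C,B,\lambda^4A)$.

Let $\Gamma$ be the resulting group of transformations of $V_{\mathbb Z}$. It preserves the height, by (4).

**Lemma 3.** *The group $\Gamma$ acts freely on dihedral forms. Two dihedral forms in $V_{\mathbb Z}$ are equivalent if and only if they lie in the same $\Gamma$-orbit.*

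*Proof.* Suppose a matrix in $\mathrm{GL}_2(\mathbb Q)$ permutes the zeros of a dihedral form $F$. The permutation commutes with $G=\mathcal D$, so it is $1$ or $\sigma$. A Möbius transformation is determined by three points, so the matrix is a scalar or a multiple of $M$.

In particular, any $T\in\mathrm{GL}_2(\mathbb Z)$ fixing $F$ is of this shape, and so acts on all of $V_{\mathbb Z}$ by $\det(T)^2=1$. This proves freeness.

Now let $T\in\mathrm{GL}_2(\mathbb Z)$ satisfy $F\circ T\in V_{\mathbb Z}$. The non-scalar matrix $TMT^{-1}$ permutes the zeros of $F$, so it is a multiple of $M$. Thus $T$ permutes the eigenlines of $M$, which are the zeros of $f$. Hence $T\in O_f$. ∎

In cases (a) and (b), let $\Gamma_0$ be trivial. In case (c), let $\Gamma_0$ be generated by $(A,B,C)\mapsto(e^{4t}A,B,e^{-4t}C)$.

**Lemma 4.** *The group $\Gamma_0$ is a subgroup of $\Gamma$ of index $r_f$.*

*Proof.* *Diagonal elements.* These are the elements of $\mathrm{GL}_2(\mathbb Z)$ commuting with $M$, so they have the form $(j+kM)/2$ with $j,k\in\mathbb Q$. Since $f$ is primitive, such a matrix lies in $\mathrm{GL}_2(\mathbb Z)$ exactly when $j,k\in\mathbb Z$ and $j^2-dk^2=\pm4$. Then $\lambda=(j+k\sqrt d)/2$.

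- In (a), $\lambda^4=1$ unless $d=-3$, that is, unless $f\sim x^2+xy+y^2$. In that case $\lambda^4$ takes three values.
- In (b), $\lambda$ is a rational root of $z^2-jz\pm1$, so $\lambda=\pm1$.
- In (c), $\lambda$ runs over the units $\pm e^{nt}$ with $n\in\mathbb Z$.

So $\Gamma_0$ has index $3$ in the diagonal part of $\Gamma$ if $d=-3$, and index $1$ otherwise. Its index in $\Gamma$ is twice this if a swap exists, and equal to this if not.

*Swaps in (b).* Up to an overall sign, a swap acts on the primitive linear factors of $f$ by $x\mapsto\alpha x+\beta y$ and $\alpha x+\beta y\mapsto\pm x$. This forces

$$y\mapsto \frac{\pm1-\alpha^2}{\beta}\,x-\alpha y .$$

The substitution has determinant $\mp1$, and it is integral exactly when $\beta\mid\alpha^2\mp1$.

*Swaps in (a) and (c).* The swaps are the $T\in\mathrm{GL}_2(\mathbb Z)$ with $f\circ T=-\det(T)f$, and they have trace $0$. We choose a basis of $\mathbb Z^2$ adapted to $T$, and write $f=ax^2+bxy+cy^2$ in that basis.

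If $\det T=-1$, take a fixed vector of $T$ as the first basis vector. Then $T(x,y)=(x+ky,-y)$, and the condition $f\circ T=f$ reads $b=ka$.

If $\det T=1$, then $T^2=-1$ makes $\mathbb Z^2$ a free $\mathbb Z[i]$-module of rank one. So we may take $T(x,y)=(-y,x)$, and the condition $f\circ T=-f$ reads $c=-a$.

Hence a swap exists if and only if $f$ is equivalent to a form with $a\mid b$ or $c=-a$. This is the condition in (c).

In (a), $c=-a$ is impossible. A substitution $x\mapsto x+ky$ reduces $a\mid b$ to $b=0$ or $b=a$. The forms with $b=a$ are exactly the images under $y\mapsto x+y$ of the forms with $c=a$. This gives the condition in (a). ∎

## 4. Counting lattice points

Let $R(X)\subset V_{\mathbb R}$ be defined by

$$\Delta(F)\ne0,\qquad |B|\le \tfrac12\sqrt X,\qquad |36AC-B^2|\le X,$$

together with $1\le|A/C|<e^{8t}$ in case (c). Then $R(X)=\sqrt X\,R(1)$, and $0<|AC|<X$ on $R(X)$.

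Put $S(X)=R(X)\cap V_{\mathbb Z}$. By (4), $S(X)$ contains exactly one point of each $\Gamma_0$-orbit of forms with nonzero discriminant and height at most $X$. In particular, it meets every class counted in the Theorem. Lemmas 3 and 4 give

$$r_f\,N_f^{D_4}(X)=\#\{F\in S(X):F\text{ is dihedral}\}. \tag{5}$$

**Proposition 5.** *In cases (a), (b) and (c) respectively, $\#S(X)$ equals*
$$\frac{13\pi}{216\,\nu}X^{3/2}+O(X),\qquad \frac{X^{3/2}}{9\nu}(\log X+c_f)+O(X\log X),\qquad \frac{4t}{9\nu}X^{3/2}+O(X).$$

*Proof.* In (a) and (c), $R(1)$ is bounded, because $|AC|<1$ and $|A|\asymp|C|$ there. By (L), it suffices to find its volume. The condition $\Delta(F)\ne0$ does not affect volumes.

*Case (a).* For each $B$, the variable $A$ ranges over the disc $|A|^2\le(1+B^2)/36$. So

$$\operatorname{vol}R(1)=2\int_{-1/2}^{1/2}\frac{\pi(1+B^2)}{36}\,\mathrm dB=\frac{13\pi}{216}.$$

*Case (c).* The map $(A,C)\mapsto(AC,\log|A/C|)$ is two-to-one, with Jacobian of absolute value $2$. For each $B$, its image is a rectangle with sides $1/18$ and $8t$, up to a null set. So $\operatorname{vol}R(1)=4t/9$.

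*Case (b).* We use Dirichlet's hyperbola method. Every point of $S(X)$ has $|A|\le\sqrt X$ or $|C|\le\sqrt X$.

As $\sqrt d$ is rational, (2) shows that the values of $A$ on $V_{\mathbb Z}$ form a group $\rho\mathbb Z$ with $\rho>0$. The lattice points with $A=j\rho$ form a translate of a fixed planar lattice of covolume $\nu/\rho$. For $0<|A|\le\sqrt X$, the corresponding slice of $R(X)$ has area $\sqrt X\cdot X/(18|A|)$ and diameter $O(X/|A|)$. By (L), the number of points of $S(X)$ with $|A|\le\sqrt X$ is

$$\sum_{0<|j|\le\sqrt X/\rho}\left(\frac{X^{3/2}}{18\nu|j|}+O\Bigl(\frac X{|j|}\Bigr)\right)=\frac{X^{3/2}}{18\nu}(\log X+c')+O(X\log X)$$

for some constant $c'$. The same argument applies to the points with $|C|\le\sqrt X$.

The points satisfying both inequalities are the lattice points in the $\sqrt X$-dilate of a fixed bounded region. By (L), they number $c''X^{3/2}+O(X)$ for some constant $c''$. Inclusion–exclusion finishes the proof. ∎

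## 5. The forms that are not dihedral

**Proposition 6.** *The set $S(X)$ contains $O(X^{1+\epsilon})$ forms that are not dihedral. The number of these that are irreducible with group $C_4$ is $O(X^{1/2+\epsilon})$ if $-d$ is not a square, and $O(X)$ if it is.*

*Proof.* A form $F\in S(X)$ is determined by the integers $u,v,w$ in (2), and $w\ll\sqrt X$. We also have $u,v\ll X$. In (a) and (c) this holds because $R(1)$ is bounded. In (b) it holds because $A,C$ are nonzero rationals of bounded denominator with $|AC|<X$.

Put

$$m=u^2-dv^2=4N^2AC,\qquad n=w^2-m=N^2(B^2-4AC).$$

These are nonzero integers of size $O(X)$. By (R), each pair $(w,m)$ comes from $O(X^\epsilon)$ forms, so it is enough to count such pairs.

By (3) and Lemma 1, $\Delta(F)$ and $\Delta(\phi)$ equal $m$ and $dn$ up to nonzero rational squares. By Lemma 2, if $F$ is not dihedral then one of $m$, $dn$, $dmn$ is a square. For group $C_4$, the number $dmn$ is a square.

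*Suppose $m$ or $dn$ is a square.* There are $O(\sqrt X)$ choices for this square and $O(\sqrt X)$ choices for $w$. Together they determine $m$. This gives $O(X^{1+\epsilon})$ forms.

*Suppose $dmn=z^2$ and $w\ne0$.* Since $m+n=w^2$, we have

$$(2z)^2+d(m-n)^2=dw^4\neq0,$$

where $z$ and $m-n$ are integers of size $O(X)$. By (R), each $w$ allows $O(X^\epsilon)$ values of $m-n$, and hence of $m$. This gives $O(X^{1/2+\epsilon})$ forms.

*Suppose $dmn$ is a square and $w=0$.* Then $dmn=-dm^2$, so $-d$ must be a square. In that case $u^2+Dv^2=m\ll X$, which gives $O(X)$ forms. ∎

**Proof of the Theorem.** Every class being counted meets $S(X)$, so Proposition 6 gives (d). Together with (5), it also gives

$$N_f^{D_4}(X)=\frac{\#S(X)}{r_f}+O(X^{1+\epsilon}).$$

Substituting Proposition 5 and $\nu=s_fD^{3/2}/8$ gives (a), (b) and (c), where in (b) we use $D^{3/2}=\beta^3$. ∎
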